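# A short proof of the classification of affine embeddings of symmetric spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bao and Song classified the affine embeddings of a symmetric space, in every characteristic other than 2, by closed saturated monoids of spherical weights. We give a direct proof that uses neither the wonderful compactification, nor Luna–Vust theory, nor geometric reductivity. The coordinate rings are normal because they are intersections of valuation rings, so good filtrations are not needed for normality. The weight monoids are closed by the Nullstellensatz on a rank-one Levi subgroup. We also deduce Bao and Song's two theorems on integral models.

## 1. The theorem

Let $k$ be algebraically closed of characteristic $\ne2$. Let $G$ be a connected reductive group over $k$ with an involution $\theta$. Put $K=G^\theta$, $Y=G/K$, $o=eK$ and $A=k[Y]$.

Choose a $\theta$-stable maximal torus $T$ containing a maximal $\theta$-split torus, and a Borel subgroup $B=TU$ with $\dim(B\cap\theta B)$ minimal. Let $X$ be the character group of $T$ and $\Pi$ the set of simple roots. Write $\lambda\le\mu$ if $\mu-\lambda\in\mathbb N\Pi$, and $\lambda\preceq\mu$ if $\mu-\lambda\in\mathbb Q_{\ge0}\Pi$. Put
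$$\bar\lambda=\lambda-\theta\lambda,\qquad \Lambda=\{\bar\lambda:\lambda\in X\},\qquad \Lambda^+=\{\text{dominant elements of }\Lambda\}.$$

An *embedding* of $Y$ is a normal $G$-variety containing $Y$ as a dense open orbit. Isomorphisms of embeddings restrict to the identity on $Y$. Following [BS2], a submonoid $L\subset\Lambda^+$ is

- *saturated* if it is finitely generated, generates the group $\Lambda$, and contains each $\lambda\in\Lambda^+$ that has a positive multiple in $L$;
- *closed* if it contains each $\lambda\in\Lambda^+$ such that $\lambda\le\mu$ for some $\mu\in L$.

The theorem is phrased using the filtration of $A$ constructed in [BS1, Theorem 2], which has the following property.

**(F)** $A$ is the sum of $G$-submodules $A_{\le\mu}$ ($\mu\in\Lambda^+$), increasing in $\mu$, and $A_{\le\mu}/\sum_{\lambda<\mu}A_{\le\lambda}$ is the dual Weyl module $\nabla(\mu)$ of highest weight $\mu$.

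Put $R(L)=\sum_{\mu\in L}A_{\le\mu}$. (This subspace is written as a union in [BS2].)

**Theorem 1** ([BS2, Theorem 1]). *The map $L\mapsto\operatorname{Spec}R(L)$ is a bijection from the closed saturated submonoids of $\Lambda^+$ to the isomorphism classes of affine embeddings of $Y$.*

### Previous work

In characteristic zero, embeddings of symmetric spaces were classified by Vust [Vu]. The group case, that of reductive monoids, is treated by Vinberg [Vi] in characteristic zero and by Rittatore [Ri] in general. The only proof of Theorem 1 in full generality that I know is the one in [BS2]. The recent sequel [BS3] refers back to those arguments.

### What is new

The statement is Bao and Song's, and the contribution here is the proof. For $D\subset X_{\mathbb Q}$ define
$$A(D)=\text{the largest $G$-submodule of $A$ all of whose weights lie in }D,$$
and put $D_L=\mathbb Q_{\ge0}L-\mathbb Q_{\ge0}\Pi$. We prove the classification directly for the algebras $A(D_L)$. Property (F) enters only afterwards, to check that $A(D_L)=R(L)$.

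| Point to be proved | Input in [BS2] | Here |
|---|---|---|
| Normality | The good filtration of $A$, obtained from canonical bases of quantum symmetric pairs, and Grosshans's transfer of normality from $U$-invariants | An intersection of valuation rings (Lemma 1) |
| Finite generation and uniqueness | Grosshans's finite generation and integrality theorems, which use geometric reductivity | Gordan's lemma and projectivity of $G/B$ (Lemma 2) |
| Closedness of the weight monoid | The valuation cone, computed from Luna–Vust theory [Kn1] and the wonderful compactification with its local structure theorem [DS] | The Nullstellensatz in rank one (Lemma 3) |

Sections 3 and 4 contain the whole proof. Section 5 deduces the other two main theorems of [BS2], without the orbit classification and GIT analysis used there.

Several ideas are borrowed. The construction $A(D)$ is Donkin's truncation functor [Do]. Lemma 2 is due to Grosshans [Gr] (see also [vdK]); we prove it by combining his filtration with Kempf's collapsing [Ke]. The passage to a Levi subgroup in Lemma 3 is a birational form of Luna's localization at simple roots [Lu, Kn2].

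## 2. Standard facts

We use the following classical structure theory.

**(S1)** Every symmetric space $G/G^\theta$ is affine [Sp1, Proposition 2.2]. Since $\operatorname{char}k\neq2$, the fixed-point scheme $G^\theta$ is smooth.

**(S2)** The orbit $Bo$ is open in $Y$. There are a partition $\Pi=\Pi_\bullet\sqcup\Pi_\circ$ and an involution $\tau$ of $\Pi_\circ$ such that
$$\theta\alpha=\alpha\quad(\alpha\in\Pi_\bullet),\qquad \theta\alpha\in-\tau\alpha-\mathbb N\Pi_\bullet\quad(\alpha\in\Pi_\circ).$$
See [Sp1] and [Sp2, §1]. Since $\theta=-1$ on $\Lambda$, the coroots of $\Pi_\bullet$ vanish on $\Lambda$.

**(S3)** Up to scalars, the $B$-eigenvectors in $k(Y)$ are functions $\chi_\lambda$ of weight $\lambda\in\Lambda$, with $\chi_\lambda\chi_\mu=\chi_{\lambda+\mu}$. Moreover, $\chi_\lambda\in A$ if and only if $\lambda\in\Lambda^+$.

For completeness we recall why (S3) holds. We have $B\cap K=T^\theta(U\cap\theta U)^\theta$, and $T^\theta$ is the kernel of $t\mapsto t\theta(t)^{-1}$. So $\chi_\lambda(bo)=\lambda(b)^{-1}$ is well defined exactly for $\lambda\in\Lambda$. If $\chi_\lambda$ is regular, then $\lambda$ is dominant. Conversely, let $\lambda\in\Lambda^+$. Take a highest weight vector $e$ in the simple module of highest weight $\lambda$, and the dual weight vector $e^*$. By (S2), $\theta(U)$ fixes $e^*$. Hence the regular function $gK\mapsto e^*(\theta(g)g^{-1}e)$ equals $\chi_\lambda^2$, and $\chi_\lambda\in A$ because $A$ is normal.

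We also use two elementary observations. In a rational $G$-module, every weight lies below the weight of some $B$-eigenvector. A $B$-eigenvector of weight $\lambda$ generates a submodule whose weights are $\le\lambda$. This gives:

**(W)** Suppose $D-\mathbb N\Pi\subset D$. A $G$-submodule of $A$ lies in $A(D)$ if and only if the weights of its $B$-eigenvectors lie in $D$. In particular, $A(D)^U=\bigoplus_{\lambda\in D\cap\Lambda^+}k\chi_\lambda$.

An equivariant birational morphism $Y\to V$ is an isomorphism over some nonempty open set, hence over all its translates. So it is an open immersion. This gives:

**(E)** Isomorphism classes of affine embeddings correspond to finitely generated, integrally closed, $G$-stable subalgebras of $A$ with fraction field $k(Y)$.

All valuations below are $\mathbb Q$-valued and trivial on $k$.

## 3. Three lemmas

**Lemma 1.** *If $D\subset X_{\mathbb Q}$ is a finitely generated convex cone, then $A(D)$ is an integrally closed subalgebra of $A$.*

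*Proof.* Write $D=\{\xi_1\ge0,\dots,\xi_m\ge0\}$ with linear forms $\xi_i$. The domain $A$ is graded by $T$-weights, so
$$w_i(f)=\min\{\xi_i(\lambda):\text{ the weight $\lambda$ occurs in }f\}$$
defines a valuation of $k(Y)$. An element $f\in A$ lies in $A(D)$ exactly when $w_i(gf)\ge0$ for all $i$ and all $g\in G$. Thus $A(D)$ is the intersection of the normal domain $A$ with a family of valuation rings. ∎

The next lemma holds for any connected reductive group and does not involve $\theta$.

**Lemma 2** (Grosshans). *Let $G$ act rationally on a commutative $k$-domain $R$. Suppose that the algebra $R^U$ is generated by $B$-eigenvectors $f_1,\dots,f_r$. Then $R$ is a finite module over the subalgebra $S$ generated by the $G$-translates of the $f_i$. In particular, $R$ is finitely generated.*

*Proof.* Call the pairing of a weight with the sum of the positive coroots its *height*. Let $F_n$ be the largest $G$-submodule of $R$ whose weights have height $\le n$. This is an exhaustive algebra filtration. Dominant weights have nonnegative height, so $F_{-1}=0$.

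For $f\in F_n$, let $p_n(f)$ be its component of height $n$. Positive root groups raise height and negative root groups lower it. So the $p_n$ define an algebra homomorphism
$$p:\operatorname{gr}R\to R^U$$
that is equivariant for the opposite Borel subgroup $B^-$, acting on $R^U$ through $T$. Put $C=\operatorname{Spec}R^U$. We obtain an algebra homomorphism
$$\operatorname{gr}R\to\mathcal O(G\times^{B^-}C),\qquad f\mapsto\big([g,c]\mapsto p(g^{-1}f)(c)\big).$$
It is injective. Indeed, different degrees are sent to different heights, and if $f\in F_n$ satisfies $p_n(g^{-1}f)=0$ for all $g$, then $f\in F_{n-1}$.

Let $W\subset\operatorname{gr}R$ be the finite-dimensional $G$-module generated by the leading terms of the $f_i$. Since $p(W)$ contains the $f_i$, the map $C\to W^*$ is a closed immersion. Therefore $G\times^{B^-}C$ is closed in
$$G\times^{B^-}W^*\cong G/B^-\times W^*.$$
As $G/B^-$ is projective, $\mathcal O(G\times^{B^-}C)$ is a finite $\operatorname{Sym}W$-module [Ha, III.5.2]. So is its submodule $\operatorname{gr}R$. By induction on the filtration degree, lifts of finitely many homogeneous module generators generate $R$ over $S$. ∎

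**Lemma 3.** *Let $v$ be a $G$-invariant valuation of $k(Y)$. If $\lambda,\mu\in\Lambda$ and $\lambda\preceq\mu$, then $v(\chi_\lambda)\ge v(\chi_\mu)$.*

*Proof.* Write $\mu-\lambda=\sum c_\alpha\alpha$ with $c_\alpha\ge0$. Applying $1-\theta$ gives $2(\mu-\lambda)=\sum_{\alpha\in\Pi_\circ}c_\alpha\bar\alpha$. So it suffices to prove $v(\chi_{\bar\alpha})\le0$ for each $\alpha\in\Pi_\circ$.

*Passing to rank one.* Let $Q=N\rtimes M\supset B$ be the standard parabolic subgroup whose Levi factor $M$ has simple roots $J=\Pi_\bullet\cup\{\alpha,\tau\alpha\}$. By (S2), $\theta$ preserves the roots of $M$ and makes the roots of $N$ negative. Thus $\theta Q$ is opposite to $Q$, and the scheme-theoretic stabilizer of $o$ in $Q$ is
$$H=(Q\cap\theta Q)^\theta=M^\theta.$$
The orbit $Qo\cong Q/H$ is open, since it contains $Bo$. The projection $Q/H\to M/H$ therefore embeds $k[M/H]$ in $k(Y)^N$, equivariantly for $M$.

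Let $Z$ be the connected centre of $M$, a torus, and put
$$E=k[M/H]^Z\subset k(Y).$$
Then $E\ne k$. Indeed, for a root vector $e_\alpha\in\operatorname{Lie}M$ with dual weight vector $e_\alpha^*$, the function $mH\mapsto e_\alpha^*(\operatorname{Ad}(\theta(m)m^{-1})e_\alpha)$ lies in $E$. On $T$ it is the nontrivial character $-\bar\alpha$.

*The eigenvectors of $E$.* A $(B\cap M)$-eigenvector in $E$ is $N$-invariant, so it is a multiple of some $\chi_\gamma$. The weight $\gamma$ is trivial on $Z$, so $\gamma\in\mathbb QJ$. The map $1-\theta$ kills $\Pi_\bullet$ and sends both $\alpha$ and $\tau\alpha$ to $\bar\alpha$. Hence $2\gamma=\bar\gamma\in\mathbb Q\bar\alpha$. Now $\gamma$ is dominant for $M$, and $\bar\alpha=\alpha+(-\theta\alpha)$ is a sum of positive roots of $M$. It follows that $\gamma\in\mathbb Q_{\ge0}\bar\alpha$.

These weights $\gamma$ thus form a submonoid of $\Lambda\cap\mathbb Q_{\ge0}\bar\alpha\cong\mathbb N$. It has finitely many nonzero generators $\gamma_1,\dots,\gamma_r$. By Lemma 2 for $M$, the algebra $E$ is integral over the subalgebra generated by the $M$-translates of the $\chi_{\gamma_i}$. Since $E\ne k$, we have $r\ge1$.

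*The Nullstellensatz.* Suppose $v(\chi_{\bar\alpha})>0$. Then $v$ is positive on all these translates, and so $v\ge0$ on $E$ by integrality. The translates of $\chi_{\gamma_1}$ have no common zero on the homogeneous space $M/H$, which is affine by (S1). Hence
$$1=\sum_j a_j\,(m_j\chi_{\gamma_1})\qquad\text{with }m_j\in M,\ a_j\in k[M/H].$$
Projecting onto $Z$-invariants, we may take $a_j\in E$. Every term on the right then has positive value, whereas $v(1)=0$. This is a contradiction. ∎

## 4. Proof of Theorem 1

**Step 1. For $L$ closed and saturated, $A(D_L)$ defines an affine embedding, and this embedding determines $L$.**

If $\lambda\in D_L\cap\Lambda^+$, clearing denominators gives $n\lambda\le\mu$ for some $n>0$ and $\mu\in L$. Then $n\lambda\in L$ by closedness, and $\lambda\in L$ by saturation. So $D_L\cap\Lambda^+=L$, and (W) gives
$$A(D_L)^U=\bigoplus_{\lambda\in L}k\chi_\lambda. \tag{1}$$
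In particular $A(D_L)$ determines $L$. It is integrally closed by Lemma 1 and finitely generated by Lemma 2.

Let $f\in A$, and let $\lambda_1,\dots,\lambda_m\in\Lambda^+$ be the weights of the $B$-eigenvectors in the $G$-module generated by $f$. Since $L$ generates $\Lambda$, there is $\gamma\in L$ with $\gamma+\lambda_i\in L$ for all $i$. Each weight of the $G$-module generated by $\chi_\gamma f$ lies below some $\gamma+\lambda_i$. So both $\chi_\gamma f$ and $\chi_\gamma$ lie in $A(D_L)$. Hence $A(D_L)$ has fraction field $k(Y)$, and (E) applies.

**Step 2. Every affine embedding $V$ arises in this way.**

Put $R=k[V]$. Let $v_1,\dots,v_m$ be the valuations of the prime divisors of $V$ contained in $V\setminus Y$. They are $G$-invariant because $G$ is connected. By normality, $R=\{f\in A:v_j(f)\ge0\text{ for all }j\}$. Put
$$L=\{\lambda\in\Lambda^+:\chi_\lambda\in R\}=\{\lambda\in\Lambda^+:v_j(\chi_\lambda)\ge0\text{ for all }j\}.$$
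This monoid is closed by Lemma 3. It is the intersection of $\Lambda$ with a rational polyhedral cone, so it is finitely generated by Gordan's lemma and contains every $\lambda\in\Lambda^+$ with a positive multiple in $L$.

For $\lambda\in\Lambda$, the ideal $\{f\in R:f\chi_\lambda\in R\}$ is nonzero and $B$-stable. By the Lie–Kolchin theorem it contains some $\chi_\gamma$. Then $\gamma$ and $\gamma+\lambda$ lie in $L$. Thus $L$ generates $\Lambda$, and $L$ is saturated.

By (W), $R\subset A(D_L)$. By (1) and Lemma 2, $A(D_L)$ is integral over $R$. Since $R$ is integrally closed in $k(Y)$, we conclude that $R=A(D_L)$.

This completes the classification. It remains to match the notation of [BS2].

**Step 3. $A(D_L)=R(L)$.**

Since $D_L\cap\Lambda^+=L$, it suffices to show that
$$A(D)=\sum_{\mu\in D\cap\Lambda^+}A_{\le\mu}\qquad\text{whenever }D-\mathbb N\Pi\subset D. \tag{2}$$
By (F) and induction, the weights of $A_{\le\mu}$ are $\le\mu$. This gives the inclusion $\supset$.

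Conversely, let $W\subset A(D)$ be a finite-dimensional submodule. Choose a minimal finite downward closed set $\pi\subset\Lambda^+$ with $W\subset A_\pi:=\sum_{\mu\in\pi}A_{\le\mu}$. Let $\mu$ be maximal in $\pi$. Then $A_\pi/A_{\pi\setminus\{\mu\}}$ is a quotient of $\nabla(\mu)$ in which the weight $\mu$ survives. Every nonzero submodule of $\nabla(\mu)$ contains its highest weight line [Ja, II.2.2–2.3], so this quotient is $\nabla(\mu)$ itself. The image of $W$ in it is nonzero by minimality, so $\mu$ is a weight of $W$. Thus all maximal elements of $\pi$ lie in $D$, and $\pi\subset D$. This proves (2) and Theorem 1. ∎

## 5. The integral models

The integral models in [BS2] are built from the following objects of [BS1, Theorems 1 and 2, §4]. They depend only on the root datum with its involution, and not on $k$.

There is a $\mathbb Z[q^{\pm1}]$-algebra $\mathbf O_q$, the quantized coordinate ring of $Y$. It has a dual canonical basis, which is a union of finite sets $\mathbf B_{\le\mu}$ ($\mu\in\Lambda^+$). The span $\mathbf O_{q,\le\mu}$ of $\mathbf B_{\le\mu}$ consists of the elements of $\mathbf O_q$ that are sums of matrix coefficients of quantum group modules with highest weights $\le\mu$. In particular,
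$$1\in\mathbf O_{q,\le0},\qquad \mathbf O_{q,\le\lambda}\,\mathbf O_{q,\le\mu}\subset\mathbf O_{q,\le\lambda+\mu}. \tag{3}$$
The specialization $\mathbf O$ at $q=1$ is commutative. For every algebraically closed $k$ of characteristic $\ne2$ we have $k\otimes\mathbf O=A$ and $k\otimes\mathbf O_{\le\mu}=A_{\le\mu}$.

**Theorem 2** ([BS2, Theorem 2]). *For a submonoid $L\subset\Lambda^+$, the set $\bigcup_{\mu\in L}\mathbf B_{\le\mu}$ is a basis of a subalgebra $\mathbf R_q(L)\subset\mathbf O_q$. At $q=1$ it gives a $\mathbb Z$-basis of a commutative ring $\mathbf R(L)$, and a $k$-basis of $k\otimes\mathbf R(L)=R(L)$. Hence every affine embedding of $Y$ has an integral model, a quantization and a dual canonical basis.*

*Proof.* The span is a subalgebra by (3). Taking the span of part of a basis commutes with base change. The last assertion follows from Theorem 1, as in [BS2]. ∎

An embedding is *canonical* if it is complete, has a unique closed orbit, and every $B$-stable prime divisor containing that orbit is $G$-stable.

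**Theorem 3** ([BS2, Theorem 3]). *Let $G$ be semisimple. There is a projective scheme over $\mathbb Z$ whose fibre over each algebraically closed field of characteristic $\ne2$ is the canonical embedding of $Y$.*

*Proof.* We use the same graded ring as [BS2]. Fix a strictly dominant $\nu\in X$ and put $\mu=\bar\nu$. By (S2), $\mu$ is positive on the coroots of $\Pi_\circ$. So
$$\text{for each }\lambda\in\Lambda,\qquad n\mu\pm\lambda\in\Lambda^+\ \text{ for }n\gg0. \tag{4}$$

*The embedding.* Let $\widetilde G=G\times\mathbb G_m$, with the involution acting by inversion on $\mathbb G_m$. Its symmetric space has coordinate ring $A[t^{\pm1}]$. We index the eigenvectors $\chi_\lambda t^n$ by $(\lambda,n)\in\Lambda\times\mathbb Z$. Consider
$$L=\{(\lambda,n)\in\Lambda^+\times\mathbb N:\lambda\preceq n\mu\}.$$
This monoid is closed and is the set of lattice points of a rational polyhedral cone. As $G$ is semisimple, dominant weights are $\succeq0$. So $L$ contains $(0,1)$, $(\mu,1)$ and, by (4), $(n\mu+\lambda,2n)$ for each $\lambda\in\Lambda$ and $n\gg0$. It therefore generates $\Lambda\times\mathbb Z$ and is saturated.

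By Step 1 for $\widetilde G$, the ring
$$R=\bigoplus_{n\ge0}R_n,\qquad R_n=A(n\mu-\mathbb Q_{\ge0}\Pi)\,t^n,$$
is finitely generated and normal, with fraction field $k(Y)(t)$. The only element of $L$ with $n=0$ is zero, so $R_0=k$ by Lemma 2. The translates of $s=\chi_\mu t\in R_1$ have no common zero on $Y$. Thus $Y\to P=\operatorname{Proj}R$ is an equivariant birational morphism, and $P$ is a projective embedding.

*Every closed orbit meets $P_s=\{s\ne0\}$.* Suppose that $s$ lies in the homogeneous prime ideal $I\subset R$ of a closed orbit. Normalize the blow-up of $\operatorname{Spec}R$ along $I$, and take a component of the exceptional divisor dominating $\operatorname{Spec}R/I$. It gives a $\widetilde G$-invariant valuation $v$, nonnegative on $R$, with $I=\{f\in R:v(f)>0\}$. By Lemma 3,
$$v(\chi_\lambda t^n)\ge n\,v(s)>0\qquad\text{for all nonzero }(\lambda,n)\in L.$$
So $I$ contains these eigenvectors and their translates. By Lemma 2, $R/I$ is finite-dimensional, which is impossible for the cone over a nonempty projective variety.

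*$P$ is canonical.* A vector of $T$-weight $n\mu$ in $R_n$ has maximal weight, so it is a $B$-eigenvector and hence a multiple of $s^n$. Thus $k[P_s]^T=k$. Disjoint closed $T$-stable subsets of the affine variety $P_s$ are separated by $T$-invariants. It follows that $P$ has exactly one closed $G$-orbit.

Let $\Delta$ be a $B$-stable prime divisor that is not $G$-stable. It meets $Y$, and the ideal of $\Delta\cap Y$ in $A$ contains some $\chi_\lambda$. By (4), $\chi_\lambda$ divides a power of $\chi_\mu$. So $s$ vanishes on $\Delta$, and $\Delta$ does not contain the closed orbit.

*The model.* Put $\mathbf R=\sum_{(\lambda,n)\in L}\mathbf O_{\le\lambda}t^n$. This is a graded ring whose pieces are free of finite rank over $\mathbb Z$, and $k\otimes\mathbf R=R$ by (2). Let $d$ bound the degrees $n$ in a finite generating set of $L$. It does not depend on $k$.

We claim that $R$ is generated in degrees $\le d$. If $(\lambda,n)\in L$ and $n>d$, write $(\lambda,n)=(\lambda',n')+(\lambda'',n'')$ in $L$ with $n',n''>0$. Multiplication induces a $G$-map $\nabla(\lambda')\otimes\nabla(\lambda'')\to\nabla(\lambda)$, which is nonzero because $\chi_{\lambda'}\chi_{\lambda''}=\chi_\lambda$. Such a map is unique up to a scalar by Frobenius reciprocity, and is surjective by the theorem of Ramanan and Ramanathan [RR; Ja, II.14.20]. Hence
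$$A_{\le\lambda}t^n\subset R_{n'}R_{n''}+\sum_{\kappa<\lambda}A_{\le\kappa}t^n,$$
and the claim follows by induction on $n$ and $\lambda$.

Let $\mathbf S\subset\mathbf R$ be the subring generated in degrees $\le d$. Each finitely generated abelian group $\mathbf R_n/\mathbf S_n$ vanishes after tensoring with every algebraically closed field of characteristic $\ne2$. So $\mathbf S[\tfrac12]=\mathbf R[\tfrac12]$. The scheme $\operatorname{Proj}\mathbf S$ is projective over $\mathbb Z$ and has the required fibres. Over $\mathbb Z[\tfrac12]$ it is the scheme $\operatorname{Proj}\mathbf R$ of [BS2]. ∎
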